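\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ah}{a_{\rm hom}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{{\rm id}}
\newcommand{\cum}{{\rm cum}}

\begin{document}

\title[Bias in the RVE method to all orders]{{\bf Bias in the Representative Volume Element method:\\ an expansion to all orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Representative Volume Element (RVE) method approximates the homogenized coefficient $\ah$ of a random medium by the effective coefficient $\bar a$ of an $L$-periodic sample. Clozeau, Josien, Otto and Xu proved that the bias is $O(L^{-d})$ for periodized Gaussian ensembles of symmetric coefficients in dimension $d>2$.

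\smallskip

We prove that the bias has an asymptotic expansion to every order, in terms $L^{-j}\ln^mL$ with an explicit set of exponents. This holds for all $d\ge2$, at any ellipticity contrast, and without symmetry. It covers ensembles of finite range, and Gaussian ensembles with rapidly decaying covariance. If the covariance decays like $|x|^{-\beta}$ with $\beta>d$, the expansion holds to every order below $\beta$. The leading term of the bias is an explicit contraction of the covariance of $\bar a$. As a consequence, in isotropic media it is removed by taking the power mean of $\bar a$ with exponent $1-\frac2d$.

\smallskip

The proof uses no higher-order correctors. We integrate out the scales below $L^{1-\varepsilon}$ exactly. What remains is a perturbation problem whose small parameter is a negative power of $L$, so that finitely many diagrams give any prescribed accuracy.
\end{abstract}

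\tableofcontents

\section{Introduction and statement of the main result}

\subsection{Coefficient fields and the RVE method}

Let $d\ge2$ and $\lambda>0$. A measurable matrix field $a$ on $\R^d$, symmetric or not, is called $\lambda$-elliptic if
\begin{equation}\label{ell}
\xi\cdot a(x)\xi\ge\max\{\lambda|\xi|^2,|a(x)\xi|^2\}\quad\text{for all }x,\xi\in\R^d.
\end{equation}
If $a$ is $L$-periodic, its effective coefficient $\bar a$ is given by
\begin{equation}\label{abar}
\bar a\xi:=\fint_{[0,L)^d}a(\xi+\nabla\phi),\qquad \nabla\cdot a(\xi+\nabla\phi)=0,\quad\phi\text{ $L$-periodic}.
\end{equation}
A stationary and ergodic ensemble $\langle\cdot\rangle$ of $\lambda$-elliptic fields has a deterministic homogenized coefficient $\ah$. Both $\bar a$ and $\ah$ satisfy \eqref{ell}.

The RVE method draws $a$ from an ensemble $\langle\cdot\rangle_L$ of $L$-periodic fields that resembles $\langle\cdot\rangle$ locally, and returns $\bar a$. Its error consists of the fluctuation $\bar a-\langle\bar a\rangle_L$ and the bias $\langle\bar a\rangle_L-\ah$. Averaging over independent samples reduces the former but not the latter.

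\subsection{Earlier work on fluctuations and bias}

Qualitative convergence of periodic approximations is classical, see \cite{Ow}. The fluctuations are of order $L^{-d/2}$ \cite{GNO15}, and their limiting covariance was identified in \cite{DGO}. For i.i.d.\ conductances on $\Z^d$, Gloria, Neukamm and Otto \cite[Proposition 3]{GNO15} bounded the bias by $L^{-d}$ times a power of $\ln L$.

The closest work to ours is that of Clozeau, Josien, Otto and Xu \cite{CJOX}. For Gaussian ensembles with integrable covariance, $d>2$ and symmetric $a$, they prove that the bias is $O(L^{-d})$. They identify the limit of $L^{d+1}\frac{d}{dL}\langle\bar a\rangle_L$ in terms of first- and second-order correctors, and argue formally that it is non-zero at small contrast. They also remark that their tools would carry the expansion of this derivative to order $L^{-3d/2}$. To our knowledge, no term beyond the leading one has been obtained. Nor do we know of a proof of the bound $O(L^{-d})$ for $d=2$, for non-symmetric coefficients, or for non-Gaussian ensembles.

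Expansions based on correctors stop at a finite order, because only finitely many correctors are stationary. The same obstacle arises for ensemble averages of solutions in the whole space. These are described to order almost $2d$ at small contrast \cite{Bo,KL,DLP}, and to about half that order at general contrast \cite{Du}.

\subsection{Assumptions and formulation of the result}

We treat two classes of ensembles.

\begin{assumption}[Gaussian ensembles]\label{A:G}
Under $\langle\cdot\rangle$ we have $a=A(g)$, where $g$ is a scalar, centered, stationary Gaussian field with covariance function $c$. The map $A\colon\R\to\R^{d\times d}$ takes values in the set \eqref{ell} and is twice differentiable with $A',A''$ bounded. There are $\alpha\in(0,1)$ and $\beta\in(d,\infty]$ with
\[
\sup_x(1+|x|)^\beta\|c\|_{C^{0,\alpha}(B_1(x))}<\infty,
\]
where $\beta=\infty$ means that this holds for every finite exponent. For real $L\ge1$, the ensemble $\langle\cdot\rangle_L$ is defined in the same way from $c_L:=\sum_{k\in\Z^d}c(\cdot+Lk)$.
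\end{assumption}

The periodization is that of \cite{CJOX}, and Assumption 1 of that paper implies ours with some $\beta>d$. The exponential and Mat\'ern covariances have $\beta=\infty$.

\begin{assumption}[Finite range]\label{A:F}
The ensemble $\langle\cdot\rangle$ of $\lambda$-elliptic fields has unit range of dependence. It is either $\R^d$-stationary, or $\Z^d$-stationary with symmetric $a$. For every large integer $L$, $\langle\cdot\rangle_L$ is an ensemble of $L$-periodic $\lambda$-elliptic fields such that:
\begin{itemize}
\item the restrictions of $a$ to two sets at distance larger than $1$ in $\R^d/L\Z^d$ are independent;
\item on every ball of radius $L/4$, $a$ has the same law as under $\langle\cdot\rangle$.
\end{itemize}
In this case we set $\beta:=\infty$.
\end{assumption}

Examples are random checkerboards and Poisson inclusions, sampled on the torus. No regularity of $a$ and no functional inequality is required.

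The exponents in the expansion are described by $\nu(0):=1$ and
\begin{equation}\label{nu}
\nu(j):=\#\big\{h\in\{1,2,\dots\}\ :\ j-hd\in\{0,2,4,\dots\}\big\}\quad\text{for }j\ge1.
\end{equation}

\begin{theorem}\label{T:1}
Let $d\ge2$ and let Assumption \ref{A:G} or \ref{A:F} hold. There are matrices $K_{j,m}$ such that for every non-integer $\beta'<\beta$, as $L\uparrow\infty$,
\begin{equation}\label{main}
\langle\bar a\rangle_L=\ah+\sum_{d\le j<\beta'}\ \sum_{0\le m<\nu(j)}K_{j,m}\frac{\ln^mL}{L^j}+O(L^{-\beta'}).
\end{equation}
\end{theorem}

Since $\nu(d)=1$, the bias is always $K_{d,0}L^{-d}+O(L^{-d-\varepsilon})$ for some $\varepsilon>0$. For $\beta=\infty$ the expansion is complete. It begins with
\begin{align*}
d=2:&\quad \frac{K_{2,0}}{L^2}+\frac{K_{4,0}+K_{4,1}\ln L}{L^4}+\cdots,\\
d=3:&\quad \frac{K_{3,0}}{L^3}+\frac{K_{5,0}}{L^5}+\frac{K_{6,0}}{L^6}+\frac{K_{7,0}}{L^7}+\frac{K_{8,0}}{L^8}+\frac{K_{9,0}+K_{9,1}\ln L}{L^9}+\cdots.
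\end{align*}
This justifies Richardson extrapolation to any order. For instance, if $d=3$ and $\beta>5$, then $\frac87\langle\bar a\rangle_{2L}-\frac17\langle\bar a\rangle_L=\ah+O(L^{-5})$.

A restriction to orders below $\beta$ is natural, since $c_L(0)-c(0)$ can be of size $L^{-\beta}$. We do not claim that every permitted coefficient is non-zero. We also do not differentiate \eqref{main} in $L$: of \cite[Theorem 2]{CJOX} we recover and extend the integrated form.

In Section \ref{S:2} we refine Theorem \ref{T:1} by expanding all cumulants of $\bar a$ and computing $K_{d,0}$.

\section{Theorem \ref{T:1}: refinement and main ideas}\label{S:2}

The symbol $\lesssim$ hides constants that may depend on $d$, $\lambda$, the constants in the assumptions, fixed cut-off functions, and the orders and exponents under discussion. They never depend on $L$ or on the parameters $\ell$, $M$, $\rho$ introduced below.

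\subsection{Representation formula}\label{SS:rep}

We choose a length $\ell\in[1,L]$ and make it the unit of length. Thus, unless stated otherwise, $a$ stands for $a(\ell\,\cdot)$, which under $\langle\cdot\rangle_L$ lives on
\[
\T:=\R^d/M\Z^d,\qquad M:=L/\ell.
\]
This does not change $\bar a$. Fix an even $\mu\in C_c^\infty(B_1)$ with $0\le\mu\le1$ and $\mu(0)=1$, and write $\mu(D)$ for its Fourier multiplier. Because $\mu(k)+\lambda|k|^2\gtrsim1+|k|^2$, the operator
\[
\cL:=\mu(D)-\nabla\cdot a\nabla
\]
is coercive on $H^1(\R^d)$ and on $H^1(\T)$. In both settings we obtain $L^2$-bounded operators
\[
\cG:=\nabla\cL^{-1}\nabla\cdot,\qquad V:=b+b\,\cG\,b,\qquad\text{where }b:=a-\ah.
\]
We also introduce the symbols
\begin{equation}\label{Gamma}
\Gamma(k):=\frac{k\otimes k}{k\cdot\ah k},\quad\Gamma(0):=0,\qquad\theta(k):=\frac{\mu(k)}{\mu(k)+k\cdot\ah k},
\end{equation}
and the self-adjoint operator $S:=(\theta\Gamma)(D)$. Note that $\theta\in C_c^\infty(B_1)$ and $\theta(0)=1$.

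\begin{lemma}\label{L:born}
Let $a$ be $M$-periodic and define matrices by $X_n\xi:=\fint_\T V(SV)^n\xi$. Then $|X_n|\lesssim1$, and for every even $N_0$ and all vectors $\xi,\xi^*$,
\begin{equation}\label{born}
\Big|\xi^*\cdot\Big(\bar a-\ah-\sum_{n<N_0}(-1)^nX_n\Big)\xi\Big|\lesssim\fint_\T|(SV)^{N_0/2}\xi|^2+\fint_\T|(SV^*)^{N_0/2}\xi^*|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in L^2(\T)^d$ let $w$ be periodic with $-\nabla\cdot a\nabla w=\nabla\cdot bf$, and put $\cT f:=b(f+\nabla w)$. The operator $\cT$ is bounded, and $\fint\cT\xi=(\bar a-\ah)\xi$ by \eqref{abar}. Since $-\nabla\cdot\ah\nabla w=\nabla\cdot\cT f$, we have $\nabla w=-\Gamma(D)\cT f$. Hence
\[
f+\nabla w=\tilde f+\nabla u\quad\text{with}\quad\tilde f:=f-S\cT f,\quad u:=(1-\theta(D))w.
\]
From $(\mu+k\cdot\ah k)(1-\theta)=k\cdot\ah k$ we get $\mu(D)u-\nabla\cdot\ah\nabla u=\nabla\cdot b(\tilde f+\nabla u)$, that is, $\cL u=\nabla\cdot b\tilde f$. Therefore $\cT f=V\tilde f$, which means $\cT=V-VS\cT$.

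The same identity for $(a^*,\ah^*)$, after taking adjoints, reads $\cT=V-\cT SV$. Using each identity $N_0/2$ times gives
\[
\cT=\sum_{n<N_0}(-1)^nV(SV)^n+(VS)^{N_0/2}\,\cT\,(SV)^{N_0/2},
\]
and \eqref{born} follows from the boundedness of $\cT$.
\end{proof}

\subsection{From the series to the expansion}

This subsection is a guide to the proof and to the origin of its tools.

Lemma \ref{L:born} is a Born series in which the high frequencies have been summed into $V$. The operator $V$ is not small, but it only acts between the low-frequency operators $S$. There it is local on scale $\ell$ and, by homogenization, of size $\ell^{-1/2}$. We take $\ell\approx L^{1-\varepsilon}$, so a fixed number of terms gives any prescribed accuracy in $L$.

The expectation of each term is a finite sum of Feynman diagrams. Their vertices are whole-space cumulants of $V$, and $L$ enters only through the momentum lattice $\frac{2\pi}M\Z^d$. Such a lattice sum has an expansion in $1/M$ and $\ln M$. The coefficients depend on $\ell$, and we never estimate them sharply. Instead we use that $\langle\bar a\rangle_L$ does not depend on $\ell$, which forces them to converge after rescaling.

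Born series and their resummation are classical in the theory of composites \cite{Mi}, and underlie \cite{Bo,KL,DLP} at small contrast. The term $\mu(D)$ is a band-limited variant of the massive term of \cite{GNO15,CJOX}. That coarse-graining reduces the contrast is the renormalization viewpoint of \cite{AK}. The lattice sums are treated with Hepp's sectors \cite{He}, and resemble the finite-size expansions for massless fields in \cite{HL}. The use of Price's formula to compare Gaussian ensembles in this problem comes from \cite{CJOX}.

\subsection{Refinement of the result}

We shall often use the following consequence of Poisson summation:
\begin{equation}\label{poisson}
\operatorname{supp}F\subset B_{CK},\quad|\nabla^jF|\lesssim K^{-j}\ \text{for all }j\quad\Longrightarrow\quad\Big|\sum_{\Z^d}F-\int F\Big|\lesssim K^{-N}\ \text{for all }N,
\end{equation}
where $K\ge1$. Fix a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin. Let $\omega$ be $0$-homogeneous and smooth away from the origin, with $\omega(0)=0$. We set
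\begin{equation}\label{zeta}
\zeta[\omega]:=\lim_{K\uparrow\infty}\Big(\sum_{k\in\Z^d}\omega(k)\chi(\tfrac kK)-\int\omega(k)\chi(\tfrac kK)\,dk\Big),\qquad\Lambda:=\zeta[\Gamma].
\end{equation}
The limit exists, by \eqref{poisson} applied to $\omega\,(\chi(\cdot/K')-\chi(\cdot/K))$ for $K\le K'\le2K$. The matrix $\Lambda$ depends only on $\ah$.

We write $\cum_{r,L}$ for the tensor of joint cumulants of order $r$ of the entries of $\bar a-\ah$ under $\langle\cdot\rangle_L$. In particular, $\cum_{1,L}$ is the bias.

\begin{theorem}\label{T:2}
Let $d\ge2$ and let Assumption \ref{A:G} or \ref{A:F} hold. For every $r\ge1$ there are tensors $K^{(r)}_{j,m}$ such that for every non-integer $\beta'<\beta$,
\begin{equation}\label{cumexp}
\cum_{r,L}=\sum_{0\le j<\beta'-(r-1)d}\ \sum_{0\le m<\nu(j)}K^{(r)}_{j,m}\frac{\ln^mL}{L^{(r-1)d+j}}+O(L^{-\beta'}).
\end{equation}
In particular, for every matrix $B$ the limit
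\[
\cQ(B):=\lim_{L\uparrow\infty}L^d\big\langle(\bar a-\langle\bar a\rangle_L)\,B\,(\bar a-\langle\bar a\rangle_L)\big\rangle_L
\]
exists. Moreover $K^{(1)}_{0,0}=0$ and
\begin{equation}\label{lead}
K^{(1)}_{d,0}=-\cQ(\Lambda).
\end{equation}
\end{theorem}

Theorem \ref{T:1} is the case $r=1$, with $K_{j,m}=K^{(1)}_{j,m}$. Formula \eqref{lead} expresses the leading bias through the covariance of $\bar a$, which can be estimated from the same samples as the mean. By uniqueness of the limit, it also evaluates the constant of \cite[Theorem 2]{CJOX}, which is given there in terms of second-order correctors.

\subsection{Isotropic ensembles and non-degeneracy}

Fix a non-integer $\beta'\in(d,\beta)$. Let $e_L:=L^{-\beta'}+L^{-d-2}$ for $d\ge3$, and $e_L:=L^{-\beta'}+L^{-4}\ln L$ for $d=2$.

\begin{corollary}\label{C:1}
In the setting of Theorem \ref{T:2}, suppose that $a$ is symmetric and $\ah=a_0\,\id$.

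i) We have
\[
\langle\bar a\rangle_L-\ah=\frac1{da_0}\big\langle(\bar a-\langle\bar a\rangle_L)^2\big\rangle_L+O(e_L).
\]

ii) We have $\langle\bar a^{1-\frac2d}\rangle_L=\ah^{1-\frac2d}+O(e_L)$ for $d\ge3$, and $\langle\ln\bar a\rangle_L=\ln\ah+O(e_L)$ for $d=2$.

iii) If Assumption \ref{A:G} holds with $A$ scalar, $A'>0$ and $\int c>0$, then $K_{d,0}$ is positive definite.
\end{corollary}

The exponent $1-\frac2d$ is the one in Matheron's averaging rule for permeabilities \cite{Ma}. Part iii) shows that the rate $L^{-d}$ is attained at every contrast; a formal argument for small contrast is given in \cite[Section 2.4]{CJOX}.

\begin{proof}
i) By cubic symmetry, $\Lambda$ is a multiple of the identity. Since $a_0\operatorname{tr}\Gamma=1$ away from the origin, \eqref{poisson} gives $a_0\operatorname{tr}\Lambda=-1$. Hence $\Lambda=-\frac1{da_0}\id$. The claim follows from \eqref{lead} and from \eqref{cumexp} for $r=1,2$.

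ii) Let $Y:=\bar a/a_0-\id$. By \eqref{cumexp}, the cumulants of $Y$ of orders $1$ and $2$ are $O(L^{-d})$, and those of orders $3$ and $4$ are $O(e_L)$. So the third and fourth moments of $Y$ are $O(e_L)$, and i) gives $\langle Y\rangle_L=\frac1d\langle Y^2\rangle_L+O(e_L)$. For $\Phi$ smooth on $(0,\infty)$, Taylor's formula yields
\[
\langle\Phi(\id+Y)\rangle_L=\Phi(1)\id+\big(\tfrac1d\Phi'(1)+\tfrac12\Phi''(1)\big)\langle Y^2\rangle_L+O(e_L).
\]
The bracket vanishes for $\Phi(t)=t^{1-2/d}$, and for $\Phi=\ln$ if $d=2$.

iii) We work in the original units. Let $|\xi|=1$, $F:=\xi\cdot\bar a\xi$ and $E:=\xi+\nabla\phi$. The mean $m:=\fint g$ is a centered Gaussian of variance $L^{-d}\int c$, independent of $g-m$. Cauchy--Schwarz and Gaussian integration by parts give
\[
L^d\operatorname{Var}_L(F)\ge\Big(\int c\Big)\langle\partial_mF\rangle_L^2,\qquad\partial_mF=\fint A'(g)|E|^2.
\]
Choose $R$ independent of $L$ such that $|g(0)|>R$ has probability at most $\lambda/4$. From $|\fint E|=1$ and $\fint|E|^2\le1/\lambda$ we get $1\le\langle\fint\mathbf 1_{|g|\le R}|E|^2\rangle_L^{1/2}+\frac12$. Thus $\langle\partial_mF\rangle_L\ge\frac14\min_{[-R,R]}A'>0$. Finally, $da_0\,\xi\cdot K_{d,0}\xi\ge\liminf L^d\operatorname{Var}_L(F)$ by i).
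\end{proof}

\section{Structure of the proof of Theorem \ref{T:2}}

Here we state the intermediate results and deduce Theorem \ref{T:2} from them. Their proofs are in Section \ref{S:4}. From now on $\beta$ is finite: if the assumptions hold with $\beta=\infty$, we replace it by an arbitrarily large number. We fix an even integer $N_0\ge2\beta$.

\subsection{The coarse-grained perturbation}

Fix a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_1$ and $\operatorname{supp}\hat\varphi\subset B_2$. Using the whole-space operator $V$, define the matrix kernel
\[
v_{ij}(x,y):=\int_{\R^d}\varphi(\cdot-x)e_i\cdot V\big(\varphi(\cdot-y)e_j\big).
\]
For $\rho\ge1$, let $v^\rho(x,y)$ be the same quantity with $a$ replaced by $\ah$ outside $B_\rho(x)$.

\begin{lemma}\label{L:det}
i) For all $\lambda$-elliptic $a,\tilde a$ and all $N$,
\[
|v(x,y)|\lesssim(1+|x-y|)^{-N},\qquad|v-v^\rho|\lesssim\rho^{-N},\qquad|v^\rho(a)-v^\rho(\tilde a)|\lesssim\|a-\tilde a\|_{L^\infty(B_\rho(x))}.
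\]
If $a$ and $f$ are $M$-periodic, the operator $V$ on $\T$ satisfies $\varphi*V(\varphi*f)=\int_{\R^d}v(\cdot,y)f(y)dy$.

ii) Let $a=A(g)$ with $A$ as in Assumption \ref{A:G}, and let $g$ take a constant value $g_Q$ on each dyadic cube $Q$ of side $2^{-J}$, $J\ge1$. With $\partial_Q:=\partial/\partial g_Q$ we have
\[
\sum_Q|\partial_Qv^\rho(x,y)|\lesssim1,\qquad\sum_{Q,Q'}|\partial_Q\partial_{Q'}v^\rho(x,y)|\lesssim\rho^d+J.
\]
\end{lemma}

The only result we need from quantitative homogenization concerns first-order correctors in the whole space. We state it in the original units.

\begin{proposition}[\cite{GNO21,GO,AKM}]\label{P:cor}
Let Assumption \ref{A:G} or \ref{A:F} hold. There are random functions $\phi_i$ and skew-symmetric matrix fields $\sigma_i$, whose gradients are stationary and locally square integrable in mean, such that $a(e_i+\nabla\phi_i)=\ah e_i+\nabla\cdot\sigma_i$ and
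\begin{equation}\label{cor}
\Big\langle\Big(\fint_{B_R(x)}\Big|(\phi,\sigma)-\fint_{B_R(x)}(\phi,\sigma)\Big|^2\Big)^{p/2}\Big\rangle^{1/p}\lesssim R^{1/2}\quad\text{for all }R\ge1,\ x\in\R^d,\ p<\infty.
\end{equation}
\end{proposition}

The cited results are stronger, with at most logarithmic growth in $R$. For Assumption \ref{A:G} this is \cite[Theorem 2]{GNO21}; its hypothesis is verified for Gaussian fields in Section 2.1 there. For Assumption \ref{A:F} it is \cite[Corollary 2]{GO} in the $\R^d$-stationary case, and \cite[Theorem 4.1 and Proposition 6.2]{AKM} in the symmetric $\Z^d$-stationary case.

\begin{lemma}\label{L:small}
We have $\langle|v(x,y)|^p\rangle^{1/p}\lesssim\ell^{-1/2}$ for all $x,y$ and $p<\infty$.
\end{lemma}

\subsection{Cumulants on the torus and in the whole space}

Write $z=(x,y)$, and $z+w:=(x+w,y+w)$ for $w\in\R^d$. Let $\kappa(z_1,\dots,z_n)$ and $\kappa_L(z_1,\dots,z_n)$ be the joint cumulants of $v(z_1),\dots,v(z_n)$ under $\langle\cdot\rangle$ and $\langle\cdot\rangle_L$, with matrix indices suppressed. Set
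\[
\kappa^\rho(z_1,\dots,z_n):=\kappa(z_1,\dots,z_n)\,\mathbf 1\big\{|x_i-y_i|\le\rho\text{ and }|x_i-x_j|\le4n\rho\text{ for all }i,j\big\}.
\]

\begin{lemma}\label{L:cum}
Let $\ell\ge\max\{2,n,\rho\}$ and $M\ge20n\rho$. Then $\kappa^\rho$ is invariant under joint translations of its arguments, and $|\kappa^\rho|\lesssim\ell^{-n/2}$. If $|x_i-y_i|\le\rho$ for all $i$, then for every $N'$,
\begin{equation}\label{cumcomp}
\Big|\kappa_L(z_1,\dots,z_n)-\sum_{k_2,\dots,k_n\in\Z^d}\kappa^\rho(z_1,z_2+Mk_2,\dots,z_n+Mk_n)\Big|\lesssim\eta:=\rho^d\ell^{-\beta}\ln\ell+\rho^{-N'}.
\end{equation}
At most one term of the sum is non-zero.
\end{lemma}

This lemma contains everything we use about $\langle\cdot\rangle_L$.

\subsection{Lattice sums attached to graphs}

Let $G$ be a connected oriented multigraph, self-loops allowed, with edges $1,\dots,n$ and $h$ independent cycles. Let $\cF\subset(\R^d)^n$ be the space of flows, that is, of $(k_e)_e$ whose inflow and outflow agree at every vertex.

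If $B$ is the complement of a spanning tree, then $|B|=h$ and $(k_e)_{e\in B}$ are coordinates on $\cF$. The other $k_e$ are combinations of them with coefficients in $\{0,\pm1\}$. We equip $\cF$ with the measure $\prod_{e\in B}\frac{dk_e}{(2\pi)^d}$, which does not depend on the tree.

Let $\omega_1,\dots,\omega_n$ be even functions as in \eqref{zeta}, and let $W\in C_c^\infty(B_1^n)$. We consider
\begin{equation}\label{IM}
I_M:=M^{-dh}\sum_{k\in\cF\cap(\frac{2\pi}M\Z^d)^n}W(k)\prod_e\omega_e(k_e),\qquad I_\infty:=\int_{\cF}W(k)\prod_e\omega_e(k_e).
\end{equation}
If $G$ has a bridge $e$, then $k_e=0$ on $\cF$, and both quantities vanish.

If $G$ has no bridge, we group its edges into \emph{series classes}: $e$ and $e'$ lie in the same class if $k_e=\pm k_{e'}$ on $\cF$. For $e$ in a class $C$, the other edges of $C$ are exactly the bridges of $G\setminus e$. Consequently $G\setminus C$ has $|C|$ components, each without bridges, and $C$ joins them in a cycle. The space $\cF_C$ of flows vanishing on $C$ is the product of the flow spaces of these components.

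\begin{proposition}\label{P:graph}
There are numbers $I_{j,m}$, with $I_{0,0}=I_\infty$, and for every $N$ there is an $N_1=N_1(d,n,N)$, such that for $M\ge2$,
\begin{equation}\label{Iexp}
\Big|I_M-\sum_{0\le j<N}\ \sum_{0\le m<\nu(j)}I_{j,m}M^{-j}\ln^mM\Big|\lesssim\|W\|_{C^{N_1}}M^{-N}\ln^nM.
\end{equation}
If $G$ has no bridge, then, summing over the series classes,
\begin{equation}\label{Id}
I_{d,0}=\sum_C\zeta\Big[\prod_{e\in C}\omega_e\Big]\int_{\cF_C}W(k)\prod_{e\notin C}\omega_e(k_e).
\end{equation}
\end{proposition}

\subsection{Expansion with scale-dependent coefficients}

The preceding results combine as follows.

\begin{proposition}\label{P:window}
Let $r\ge1$ and $N>d$. There are constants $C_0=C_0(d,N_0,r)$ and $C_1=C_1(d,N_0,r,N)$ with the following property. Let $\ell\ge C_0$ and $\rho\ge1$ satisfy $\delta:=\rho^{2d}\ell^{-1/2}\le1$. Then there are tensors $k^{(r)}_{j,m}$, depending on $\ell$ and $\rho$ but not on $L$, such that for $M=L/\ell\ge C_0\rho$ and every $N'$,
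\begin{equation}\label{window}
\Big|\cum_{r,L}-\sum_{0\le j<N}\ \sum_{0\le m<\nu(j)}k^{(r)}_{j,m}\frac{\ln^mM}{M^{(r-1)d+j}}\Big|\lesssim M^{C_0}\big(\ell^{-\beta}\ln\ell+\rho^{-N'}\big)+\rho^{C_1}M^{1-N}.
\end{equation}
Let $Q(B)$ be obtained by contracting the two inner indices of $k^{(2)}_{0,0}$ with the matrix $B$. Then
\begin{equation}\label{windowlead}
|k^{(1)}_{0,0}|\lesssim\delta,\qquad|k^{(1)}_{d,0}+Q(\Lambda)|\lesssim\delta\,|Q|+\delta^{N_0}.
\end{equation}
\end{proposition}

It is essential that $C_0$ does not depend on $N$ or $N'$.

\subsection{From scale-dependent coefficients to asymptotics}

We now prove Theorem \ref{T:2}.

\medskip

{\sc Step 1. Choice of parameters.} Fix $r$ and $\beta'$. We choose, in this order:
\begin{itemize}
\item $\varepsilon\in(0,\frac12)$ with $\gamma:=\beta-(\beta+C_0+1)\varepsilon>\max\{\beta',d\}$;
\item $N>d$ with $(N-1)\varepsilon\ge\beta+1$;
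\item $\varepsilon'\in(0,\varepsilon)$ with $C_1\varepsilon'\le1$;
\item $N'$ with $\varepsilon'N'\ge\beta$.
\end{itemize}
For large integers $i$ let $\ell_i:=2^{(1-\varepsilon)i}$ and $\rho_i:=2^{\varepsilon'i}$, with corresponding $\delta_i$. Since $N_0/2>d$, we may take $\varepsilon'$ so small that $\ell_i^d\delta_i^{N_0}\to0$, and hence also $\delta_i\to0$.

For $L\in[2^i,2^{i+2}]$ we have $M\sim2^{\varepsilon i}$, so the right side of \eqref{window} is $\lesssim2^{-\gamma i}$. Let $\mathcal P$ be the finite-dimensional space spanned by $L^{-(r-1)d-j}\ln^mL$ with $j<N$ and $m<\nu(j)$. It is invariant under dilations of $L$. We have thus found $P_i$, with entries in $\mathcal P$, such that
\begin{equation}\label{Pi}
|\cum_{r,L}-P_i(L)|\lesssim2^{-\gamma i}\quad\text{for }L\in[2^i,2^{i+2}].
\end{equation}

{\sc Step 2. Convergence of the coefficients.} By \eqref{Pi}, the function $t\mapsto(P_{i+1}-P_i)(2^it)$ is $O(2^{-\gamma i})$ on $[2,4]\cap2^{-i}\Z$. On $\mathcal P$, the maximum over this grid is comparable to the supremum over $[2,4]$, uniformly for large $i$. So the coefficients of this function are $O(2^{-\gamma i})$.

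Undoing the dilation, the coefficient of $L^{-s}\ln^mL$ in $P_{i+1}-P_i$ is $O(i^C2^{(s-\gamma)i})$ for some $C$. We sum these bounds.
\begin{itemize}
\item For $s<\gamma$, the coefficient in $P_i$ converges, and is within $O(i^C2^{(s-\gamma)i})$ of its limit.
\item For $s\ge\gamma$, the coefficient in $P_i$ is $O(i^{C+1}2^{(s-\gamma)i})$.
\end{itemize}
Inserting this into \eqref{Pi} with $2^i\le L<2^{i+1}$ gives an expansion over the exponents $s<\gamma$, with error $L^{-\gamma}$ times a power of $\ln L$. This implies \eqref{cumexp}. Asymptotic expansions are unique, so the coefficients do not depend on $\beta'$.

\medskip

{\sc Step 3. The first two coefficients.} Use the same parameters for $r=1$ and $r=2$. Since $\nu(0)=\nu(d)=1$, Step 2 gives
\[
k^{(1)}_{0,0}\to K^{(1)}_{0,0},\qquad\ell_i^d\,k^{(1)}_{d,0}\to K^{(1)}_{d,0},\qquad\ell_i^d\,Q\to\cQ\qquad\text{as }i\uparrow\infty.
\]
The first bound in \eqref{windowlead} yields $K^{(1)}_{0,0}=0$. The second, multiplied by $\ell_i^d$, yields \eqref{lead}. \qed

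\section{Proofs}\label{S:4}

\subsection{Proof of Lemma \ref{L:det}: Locality and sensitivity}

Norms without a subscript are those of $L^2(\R^d)$.

\medskip

{\sc Step 1. Weighted energy estimate.} We claim that $\cL u=\nabla\cdot f$, $u\in H^1(\R^d)$, implies
\begin{equation}\label{weighted}
\|(1+|\cdot-x_0|)^N(u,\nabla u)\|\lesssim\|(1+|\cdot-x_0|)^Nf\|.
\end{equation}
Let $\varpi:=\min\{R,(1+|\cdot-x_0|^2/K^2)^{N/2}\}$ with $K,R\ge1$. Uniformly in $R$,
\[
|\nabla\varpi|\le NK^{-1}\varpi,\qquad|\varpi(x)/\varpi(y)-1|\lesssim K^{-1}(1+|x-y|)^N.
\]
The kernel of $\mu(D)$ is a Schwartz function, so $\varpi\mu(D)\varpi^{-1}-\mu(D)$ has operator norm $\lesssim K^{-1}$. Testing the equation with $\varpi^2u$ and using coercivity, we obtain
\[
\|\varpi u\|_{H^1}^2\lesssim K^{-1}\|\varpi u\|_{H^1}^2+\|\varpi f\|\,\|\varpi u\|_{H^1}.
\]
Fixing $K$ large and letting $R\uparrow\infty$ gives \eqref{weighted}.

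\medskip

{\sc Step 2. Proof of i).} Let $f:=\varphi(\cdot-y)e_j$ and $f^*:=\varphi(\cdot-x)e_i$, and put
\[
E:=f+\cG bf,\qquad E^*:=f^*+\cG^*b^*f^*.
\]
By \eqref{weighted} for $a$ and $a^*$,
\[
\|(1+|\cdot-y|)^NE\|+\|(1+|\cdot-x|)^NE^*\|\lesssim1.
\]
Since $v_{ij}=\int f^*\cdot bE$, the first bound in i) follows. For a second field $\tilde a$, the resolvent identity $\cG-\tilde\cG=\cG(a-\tilde a)\tilde\cG$ gives
\begin{equation}\label{diff}
E-\tilde E=\cG(a-\tilde a)\tilde E,\qquad v_{ij}-\tilde v_{ij}=\int E^*\cdot(a-\tilde a)\tilde E.
\end{equation}
This implies the other two bounds.

If $a$ is periodic, \eqref{weighted} allows us to sum $\cL^{-1}\nabla\cdot bf$ over all translates by $M\Z^d$. The sum solves the problem on $\T$ with periodized $f$. This gives the last claim of i).

\medskip

{\sc Step 3. Off-diagonal blocks of $\cG$.} Let $U,U'$ be dyadic cubes of side $t\le1$ whose closures are disjoint. We claim the Hilbert--Schmidt bound
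\begin{equation}\label{HS}
\|\mathbf 1_U\cG\mathbf 1_{U'}\|_{\rm HS}\lesssim1.
\end{equation}
Deterministic bounds of this type appear in \cite{CGO}; the iteration below is that of \cite{BH}.

For $F\in L^2(U')^d$ let $u:=\cL^{-1}\nabla\cdot F$. For $j=0,\dots,d$ let $U_j$ be the cube concentric with $U$ of side $t(1+j/d)$. Then $-\nabla\cdot a\nabla u=-\mu(D)u$ in $U_d$. The operator $T'\colon F\mapsto\mathbf 1_{U_d}\mu(D)u$ satisfies $\|T'\|_{\rm HS}\lesssim1$, because $\mathbf 1_{U_d}\mu(D)$ has a square-integrable kernel.

For an integer $m\ge1$, divide $U_d$ into $n_m:=(4dm)^d$ equal subcubes; each $U_j$ is a union of them. Suppose that $u$ has mean zero on every subcube, which amounts to $n_m$ linear conditions on $F$. The inequalities of Caccioppoli and Poincar\'e then give
\[
\|\nabla u\|_{L^2(U_j)}\lesssim t^{-1}\|u\|_{L^2(U_{j+1})}+\|T'F\|\lesssim m^{-1}\|\nabla u\|_{L^2(U_{j+1})}+\|T'F\|.
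\]
After $d$ iterations, $\|\nabla u\|_{L^2(U)}\lesssim m^{-d}\|F\|+\|T'F\|$. By the min-max principle, the singular values satisfy
\[
s_{2n_m+1}(\mathbf 1_U\cG\mathbf 1_{U'})\lesssim m^{-d}+s_{n_m+1}(T').
\]
Singular values are non-increasing, so squaring and summing with weights $m^{d-1}$ gives \eqref{HS}.

\medskip

{\sc Step 4. Proof of ii).} Now $a$, $\cG$, $E$, $E^*$ refer to the field that equals $\ah$ outside $B_\rho(x)$, so that $\partial_Qa=A'(g_Q)\mathbf 1_{Q\cap B_\rho(x)}$. By \eqref{diff},
\begin{align*}
\partial_Qv^\rho_{ij}&=\int E^*\cdot(\partial_Qa)E,\\
\partial_Q\partial_{Q'}v^\rho_{ij}&=\int E^*\cdot(\partial_Q\partial_{Q'}a)E+\int E^*\cdot(\partial_Qa)\cG(\partial_{Q'}a)E+\int E^*\cdot(\partial_{Q'}a)\cG(\partial_Qa)E.
\end{align*}
The terms without $\cG$ have absolute sum $\lesssim\|E^*\|\|E\|\lesssim1$. In the terms with $\cG$, the same bound holds for the pairs $(Q,Q')$ that touch, because $\cG$ is bounded.

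To every other pair, assign the largest $t\le1$ for which the dyadic ancestors $U,U'$ of side $t$ do not touch. By \eqref{HS}, the pairs assigned to a given $(U,U')$ contribute $\lesssim\|E^*\|_{L^2(U)}\|E\|_{L^2(U')}$. For $t<1$ the parents of $U$ and $U'$ touch, so each cube has $O(1)$ partners. For $t=1$ it has $O(\rho^d)$ partners that meet $B_\rho(x)$. Cauchy--Schwarz and summation over the $J+1$ values of $t$ finish the proof. \qed

\subsection{Proof of Lemma \ref{L:small}: Smallness by homogenization}

This is the usual two-scale computation, as in \cite{GNO21}. Rescale the correctors to $\ell^{-1}(\phi,\sigma)(\ell\,\cdot)$, keep their names, and normalize them to have mean zero on $B_1(y)$. By \eqref{cor} and a dyadic telescoping sum, the $p$-th moment of their $L^2$-average over $B_R(y)$ is $\lesssim(\ell^{-1/2}R^{1/2})^p$ for $R\ge1$. With the Schwartz field $f=\varphi(\cdot-y)e_j$ this gives
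\[
\langle Y^p\rangle^{1/p}\lesssim\ell^{-1/2}\quad\text{for}\quad Y:=\big\||(\phi,\sigma)|\,(|f|+|\nabla f|)\big\|.
\]
Let $u:=\cL^{-1}\nabla\cdot bf$ and $w:=u-\phi_if_i\in H^1(\R^d)$, with summation over $i$. Then
\[
q:=a(f+\nabla u)-\ah f=\nabla\cdot(f_i\sigma_i)+(a\phi_i-\sigma_i)\nabla f_i+a\nabla w.
\]
The equation for $u$ reads $\mu(D)u=\nabla\cdot q$. Since $\sigma_i$ is skew-symmetric, it becomes
\[
\cL w=\nabla\cdot\big((a\phi_i-\sigma_i)\nabla f_i\big)-\mu(D)(\phi_if_i).
\]
Hence $\|w\|_{H^1}\lesssim Y$. It follows that $Vf=q-\ah\nabla(w+\phi_if_i)$ satisfies $\|Vf\|_{H^{-1}}\lesssim Y$. Testing with $\varphi(\cdot-x)$ gives $|v_{ij}(x,y)|\lesssim Y$. \qed

\subsection{Proof of Lemma \ref{L:cum}: Comparison of cumulants}

The bound on $\kappa^\rho$ follows from Lemma \ref{L:small} and H\"older's inequality.

Translation invariance needs an argument only in the $\Z^d$-stationary case. For $n'\le n$, the bounded function $w\mapsto\langle\prod_{i\le n'}v(z_i+w)\rangle$ is $\ell^{-1}\Z^d$-periodic. Its Fourier transform is supported in $\overline B_{4n}$, by the choice of $\varphi$. Since $2\pi\ell>4n$, it is constant.

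\medskip

{\sc Step 1. Reduction to moments.} By Lemma \ref{L:det} i), we may replace each $v(z_i)$ by $v^\rho(z_i)$ under both ensembles, at a cost $O(\rho^{-N'})$. For $\mathcal I\subset\{1,\dots,n\}$ put $F_{\mathcal I}:=\prod_{i\in\mathcal I}v^\rho(z_i)$. These variables are bounded, and cumulants are polynomials in their expectations. Note also that $\kappa_L$ is $M$-periodic in each $z_i$. There are two cases.

\emph{Case 1: after shifting the $z_i$ by periods, $|x_i-x_j|\le4n\rho$ for all $i,j$.} As $M\ge20n\rho$, these shifts are unique once $z_1$ is fixed, and all balls $B_\rho(x_i)$ lie in $B_{M/4}(x_1)$. It suffices to prove
\begin{equation}\label{case1}
|\langle F_{\mathcal I}\rangle_L-\langle F_{\mathcal I}\rangle|\lesssim\rho^d\ell^{-\beta}\ln\ell\quad\text{for all }\mathcal I.
\end{equation}

\emph{Case 2: no such shifts exist.} Then the sum in \eqref{cumcomp} vanishes. Link $i$ and $j$ if the distance of $x_i$ and $x_j$ in $\T$ is at most $4\rho$. This graph is disconnected, since lifting a spanning tree would put us in Case 1. So $\{1,\dots,n\}$ splits into two non-empty groups whose balls $B_\rho(x_i)$ are at distance at least $2\rho$ in $\T$. A joint cumulant vanishes if the moments factorize over two groups. Hence it suffices to prove
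\begin{equation}\label{case2}
|\langle F_{\mathcal I}F_{\mathcal I'}\rangle_L-\langle F_{\mathcal I}\rangle_L\langle F_{\mathcal I'}\rangle_L|\lesssim\rho^d\ell^{-\beta}\ln\ell
\end{equation}
for subsets $\mathcal I$ of the first group and $\mathcal I'$ of the second.

Under Assumption \ref{A:F}, the left sides of \eqref{case1} and \eqref{case2} are zero.

\medskip

{\sc Step 2. The Gaussian case.} In the original units, $c$ and $c_L$ are bounded in $C^{0,\alpha}$ uniformly in $L$. By Kolmogorov's criterion, the $C^{0,\alpha/4}$-norm of $g$ on a unit ball has bounded expectation under both ensembles.

In the rescaled units, replace $g$ on each dyadic cube of side $2^{-J}$ by its value at the center. By Lemma \ref{L:det} i) and a covering argument, this changes each expectation by $\lesssim(\rho\ell)^d(\ell2^{-J})^{\alpha/4}$. Since $\rho\le\ell$, this is $\lesssim\ell^{-\beta}$ for a suitable $J\sim\ln\ell$. We also take $\sqrt d\,2^{-J}\le\frac12$.

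We are left with functions $F$ of finitely many Gaussian variables $g_Q$. By Lemma \ref{L:det} ii) and the product rule, $\sum_{Q,Q'}|\partial_Q\partial_{Q'}F|\lesssim\rho^d\ln\ell$. For centered Gaussian vectors $Z^0,Z^1$ with covariance matrices $\Sigma^0,\Sigma^1$, Price's formula states
\[
\mathbb EF(Z^1)-\mathbb EF(Z^0)=\frac12\int_0^1\sum_{Q,Q'}(\Sigma^1-\Sigma^0)_{QQ'}\,\mathbb E\,\partial_Q\partial_{Q'}F\big(\sqrt tZ^1+\sqrt{1-t}Z^0\big)\,dt,
\]
with $Z^0,Z^1$ independent. (If $A''$ is discontinuous, we mollify $F$ first; this preserves the bound on its second derivatives.) It remains to check that $\max|\Sigma^1-\Sigma^0|\lesssim\ell^{-\beta}$, for which we return to the original units.

For \eqref{case1} we compare $c_L$ with $c$ at distances $|x|\le\frac34L$. There $|c_L-c|(x)\le\sum_{k\ne0}|c(x+Lk)|\lesssim L^{-\beta}$.

For \eqref{case2} we compare the law under $\langle\cdot\rangle_L$ with the product of its marginals on the two groups. The covariances differ by values $c_L(x)$ with $\operatorname{dist}(x,L\Z^d)\ge\ell$, and these are $O(\ell^{-\beta})$. \qed

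\subsection{Proof of Proposition \ref{P:graph}: Asymptotics of lattice sums}

We may assume that $n\ge1$ and that $G$ has no bridge.

\medskip

{\sc Step 1. Decomposition into sectors.} Fix a radial $\psi\in C_c^\infty(\{1<|k|<2\})$ with $\int_0^\infty\psi(sk)\frac{ds}s=1$ for $k\neq0$, and put $\gamma_e:=\omega_e\psi$. Then
\[
\omega_e(k)=\int_1^M\gamma_e(sk)\frac{ds}s\quad\text{for all }k\in B_1\cap\tfrac{2\pi}M\Z^d.
\]
This writes $I_M$ as an integral over $(s_e)_e\in[1,M]^n$, which we split according to the order of the $s_e$. After relabeling the edges, it suffices to treat the sector
\[
1=:s_0\le s_1\le\dots\le s_n\le s_{n+1}:=M.
\]
Let $t_i:=s_{i-1}/s_i\in(0,1]$ for $i=1,\dots,n+1$. Then
\[
t_1\cdots t_{n+1}=M^{-1},\qquad s_e^{-1}=t_1\cdots t_e,\qquad\tau_e:=s_e/M=t_{e+1}\cdots t_{n+1}.
\]

Build a spanning tree by running through the edges $1,\dots,n$ and keeping each one that does not close a cycle. Let $B$ be its complement. The cycle closed by $e'\in B$ contains only edges $e\le e'$. Therefore
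\[
k_e=\sum_{e'\in B,\ e'\ge e}\epsilon_{ee'}k_{e'}\quad\text{on }\cF,\qquad\epsilon_{ee'}\in\{0,\pm1\}.
\]
In particular $n\in B$, since $n$ is not a bridge. In the variables $q_{e'}:=s_{e'}k_{e'}\in2\pi\tau_{e'}\Z^d$, $e'\in B$, we have
\begin{equation}\label{poly}
k_e=\sum_{e'\in B,\ e'\ge e}\epsilon_{ee'}\,t_1\cdots t_{e'}\,q_{e'},\qquad s_ek_e=\sum_{e'\in B,\ e'\ge e}\epsilon_{ee'}\,t_{e+1}\cdots t_{e'}\,q_{e'}.
\end{equation}
These are polynomials in $(t,q)$. Hence $F(t,q):=W(k)\prod_e\gamma_e(s_ek_e)$ is smooth for $t\in[-1,1]^{n+1}$. It is supported in $|q_e|\le2$ and does not depend on $t_{n+1}$.

Let $h_i:=\#\{e\in B:e\ge i\}$, $u_i:=-\ln t_i$ and $U:=\ln M$. Using $M^{-d}=s_e^{-d}\tau_e^d$ for each $e\in B$, the contribution of the sector becomes
\begin{equation}\label{sector}
\int_{\{u_i\ge0,\ u_1+\dots+u_{n+1}=U\}}\Psi(t)\,du_1\cdots du_n,
\end{equation}
where
\[
\Psi(t):=\Phi(t)\prod_it_i^{dh_i},\qquad\Phi(t):=\prod_{e\in B}|\tau_e|^d\sum_{q_e\in2\pi\tau_e\Z^d,\ e\in B}F(t,q).
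\]

{\sc Step 2. Taylor expansion of $\Psi$.} Let $\hat F$ be the Fourier transform of $F$ in $q$. Poisson summation gives
\[
\Phi(t)=(2\pi)^{-dh}\sum_{m\in(\Z^d)^B}\hat F\big(t,(m_e/\tau_e)_{e\in B}\big).
\]
The function $\hat F$ and its derivatives decay rapidly in the second variable. So a term with $m_e\ne0$ extends smoothly to $\tau_e=0$, where it vanishes to infinite order, and the series converges with all derivatives. Thus $\Phi$ is smooth on $[-1,1]^{n+1}$, and each of its $C^K$-norms is bounded by finitely many derivatives of $W$.

We now find sets $\cE_i$ such that $\partial_{t_i}^j\Psi$ vanishes on $\{t_i=0\}$ unless $j\in\cE_i$.

\emph{The index $i=n+1$.} The term $m=0$ does not depend on $t_{n+1}$. All other terms vanish to infinite order at $t_{n+1}=0$, since $t_{n+1}$ is a factor of each $\tau_e$. As $h_{n+1}=0$, we take $\cE_{n+1}:=\{0\}$.

\emph{Indices $2\le i\le n$ with $i-1\notin B$.} By \eqref{poly}, $|s_{i-1}k_{i-1}|\le2n|t_i|$ on the support of $F$. Since $\gamma_{i-1}$ vanishes on $B_1$, so does $\Phi$ for $|t_i|<\frac1{2n}$. We take $\cE_i:=\emptyset$.

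\emph{The remaining indices.} Change the sign of $t_i$ and of all $q_{e'}$ with $e'\ge i$. By \eqref{poly}, every $k_e$ is unchanged, and every $s_ek_e$ at most changes sign. Since the $\gamma_e$ are even, $\Phi$ is even in $t_i$. We take $\cE_i:=dh_i+\{0,2,4,\dots\}$.

For the last group of indices we have $h_i\ge1$, because $n\in B$. These $h_i$ are distinct, because $h_i=h_{i-1}-1$ when $i-1\in B$. By \eqref{nu} we conclude
\begin{equation}\label{count}
\#\{i:j\in\cE_i\}\le\nu(j)\quad\text{for all }j\ge0.
\end{equation}

{\sc Step 3. Proof of \eqref{Iexp}.} Let $T_i$ take the Taylor polynomial of degree less than $N$ in $t_i$ at $0$. Expanding $\Psi=\prod_i(T_i+(1-T_i))\Psi$ gives finitely many terms of the form
\[
\prod_{i\in\mathcal I}t_i^{j_i}\;R\big((t_i)_{i\notin\mathcal I}\big),\qquad j_i\in\cE_i,\quad j_i<N,\quad|R|\lesssim\|W\|_{C^{N_1}}\prod_{i\notin\mathcal I}t_i^N.
\]
By linearity we may assume $\|W\|_{C^{N_1}}=1$. If $\mathcal I=\emptyset$, the contribution to \eqref{sector} is $O(U^ne^{-NU})$.

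Let $\mathcal I\ne\emptyset$, and let $\mathcal V$ be the span of the functions $u^me^{-ju}$ with $j<N$ and $m<\nu(j)$. The convolution of the functions $e^{-j_iu}\mathbf 1_{u>0}$, $i\in\mathcal I$, has Laplace transform $\prod_i(z+j_i)^{-1}$. By partial fractions and \eqref{count}, it agrees on $u>0$ with some $p\in\mathcal V$. If $\mathcal I$ contains all indices, the contribution is a constant times $p(U)$.

Otherwise, let $\varrho(u)$ be the integral of $R$ over $\{\sum_{i\notin\mathcal I}u_i=u\}$, so that $|\varrho(u)|\lesssim(1+u)^ne^{-Nu}$. The contribution is
\[
\int_0^Up(U-u)\varrho(u)\,du=\int_0^\infty p(U-u)\varrho(u)\,du-\int_0^\infty p(-w)\varrho(U+w)\,dw.
\]
Both integrals on the right converge, because $|p(-w)|\lesssim(1+w)^ne^{(N-1)w}$ for $w\ge0$. The first belongs to $\mathcal V$, which is translation invariant. The second is $O((1+U)^ne^{-NU})$.

This proves \eqref{Iexp}. The coefficients do not depend on $N$, by uniqueness. The Riemann sums $I_M$ converge to $I_\infty$, so $I_{0,0}=I_\infty$.

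\medskip

{\sc Step 4. Proof of \eqref{Id}.} Here $W$ is fixed, and we compute $\lim M^d(I_M-I_\infty)$. Let $\vartheta:=M^{-3/4}$, and let $k_C$ be the momentum of one edge of the class $C$. Insert
\[
1=\prod_C\Big(\chi(k_C/\vartheta)+\big(1-\chi(k_C/\vartheta)\big)\Big)
\]
into both $I_M$ and $I_\infty$, and expand.

\emph{Terms with at least two factors $\chi$.} Removing two edges from different classes leaves $G$ connected, so their momenta can both be taken as coordinates. The sum and the integral are therefore $O(\vartheta^{2d})=o(M^{-d})$.

\emph{The term with no factor $\chi$.} The integrand is smooth on the scale $\vartheta\gg M^{-1}$. By Poisson summation, sum and integral differ by less than any power of $M^{-1}$.

\emph{The term with the single factor $\chi(k_C/\vartheta)$.} Choose coordinates that include $k_C$. As in the previous case, the sum over the other coordinates can be replaced by an integral. With $\omega_C:=\prod_{e\in C}\omega_e$ and $K:=M\vartheta/2\pi$, what remains is
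\[
M^{-d}\Big(\sum_{m\in\Z^d}\omega_C(m)H(m/K)-\int\omega_C(m)H(m/K)\,dm\Big).
\]
Here $H(y)$ is $\chi(y)$ times the integral of $W\prod_{e\notin C}\omega_e\prod_{C'\ne C}(1-\chi(k_{C'}/\vartheta))$ over the other coordinates, at $k_C=\vartheta y$. All derivatives of $H$ are bounded uniformly in $M$. By dominated convergence, $H(0)$ tends to the integral over $\cF_C$ in \eqref{Id}.

Write $H=H(0)\chi+\tilde H$. By \eqref{zeta}, the first part contributes $M^{-d}H(0)(\zeta[\omega_C]+o(1))$. For the second part we use $\tilde H(0)=0$ and a smooth dyadic partition of unity in $m$. The piece $|m|\lesssim1$ is $O(K^{-1})$. The piece $|m|\sim2^i\lesssim K$ has amplitude $2^i/K$ and is smooth on scale $2^i$, so by \eqref{poisson} it is $O(2^{-i}K^{-1})$. Hence $\tilde H$ contributes $O(M^{-d}K^{-1})=o(M^{-d})$. \qed

\subsection{Proof of Proposition \ref{P:window}: Reduction to diagrams}

In this proof $C$ denotes exponents that depend only on $d$, $N_0$ and $r$. We take $C_0$ large enough for Lemma \ref{L:cum} to apply to all $n\le rN_0$, and recall that $\rho\le M$.

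\medskip

{\sc Step 1. Truncation of the series.} The operator $S$ on $\T$ has the kernel
\[
S_M(x)=M^{-d}\sum_{k\in\frac{2\pi}M\Z^d}\theta(k)\Gamma(k)e^{ik\cdot x},\qquad|S_M|\lesssim1.
\]
Convolution with $\varphi$ leaves $S$, constants and spatial averages unchanged. By Lemma \ref{L:det} i),
\begin{equation}\label{chain}
X_n=M^{-d}\int_{\T^{n+1}}dx\int_{(\R^d)^{n+1}}dy\;v(x_0,y_0)S_M(y_0-x_1)v(x_1,y_1)\cdots S_M(y_{n-1}-x_n)v(x_n,y_n).
\end{equation}
Restricting this integral to $|x_i-y_i|\le\rho$ causes a deterministic error $O(M^C\rho^{-N'})$. We call \eqref{chain} a chain with sites $0,\dots,n$.

The two terms on the right side of \eqref{born} have the same form, with $N_0$ factors $v$; the kernel belonging to $V^*$ is $v(y,x)^*$. By the moment--cumulant formula and Lemma \ref{L:cum}, the expectation of a product of $N_0$ entries of $v$ under $\langle\cdot\rangle_L$ is $O(\ell^{-N_0/2}+\eta)=O(\eta)$ on the restricted domain. Hence
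\[
\Big\langle\Big|\bar a-\ah-\sum_{n<N_0}(-1)^nX_n\Big|\Big\rangle_L\lesssim M^C\eta.
\]
Both $\bar a$ and the $X_n$ are bounded. Up to an error $O(M^C\eta)$, $\cum_{r,L}$ is therefore the sum, over $n_1,\dots,n_r<N_0$ and with signs $(-1)^{n_1+\dots+n_r}$, of the joint cumulants of the restricted chains $X_{n_1},\dots,X_{n_r}$.

\medskip

{\sc Step 2. Diagrams.} Consider $r$ such chains and a partition $\pi$ of their sites. Let $G_\pi$ be the graph whose vertices are the blocks of $\pi$. It has one edge for each factor $S_M(y_{i-1}-x_i)$, directed from the block of site $i-1$ to the block of site $i$.

By the formula of Leonov and Shiryaev \cite{LS}, the joint cumulant of the $r$ products of entries of $v$ is the sum, over all $\pi$ with $G_\pi$ connected, of the product over the blocks of $\kappa_L$. We replace each $\kappa_L$ by the periodized $\kappa^\rho$ from \eqref{cumcomp}. This again costs $O(M^C\eta)$.

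Next we insert the Fourier series of $S_M$. Each site $i$ then carries a factor $e^{i(p_i'\cdot y_i-p_i\cdot x_i)}$. Here $p_i$ and $p_i'$ are the momenta of the edges entering and leaving the site, and are zero at the ends of a chain. For a block with $n$ sites, we unfold the periodization and use translation invariance. The integral over its variables equals
\[
M^d\,\mathbf 1\Big\{\sum_ip_i=\sum_ip_i'\Big\}\,\hat\kappa^\rho(p,p'),\qquad\hat\kappa^\rho(p,p'):=\int_{\{x_1=0\}}\kappa^\rho(z_1,\dots,z_n)\,e^{i\sum_i(p_i'\cdot y_i-p_i\cdot x_i)}.
\]
The indicator functions say that the edge momenta form a flow on $G_\pi$. By Lemma \ref{L:cum} and the support of $\kappa^\rho$,
\begin{equation}\label{vertex}
|\nabla^j\hat\kappa^\rho|\lesssim\rho^j\delta^n\quad\text{for all }j.
\end{equation}

We have collected a factor $M^{-d}$ per chain, $M^{-d}$ per edge, and $M^d$ per block. Their product is $M^{-(r-1)d}M^{-dh}$, where $h$ is the number of independent cycles of $G_\pi$. So $\pi$ contributes $M^{-(r-1)d}$ times a sum over matrix indices of expressions $I_M$ as in \eqref{IM}. In these, each $\omega_e$ is an entry of $\Gamma$, and
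\[
W=\prod_e\theta(k_e)\prod_{\text{blocks}}\hat\kappa^\rho.
\]
The function $W$ does not depend on $M$, and $\|W\|_{C^{N_1}}\lesssim\rho^{N_1}$ by \eqref{vertex}. Now \eqref{window} follows from \eqref{Iexp}, with $k^{(r)}_{j,m}$ the signed sum of the $I_{j,m}$.

\medskip

{\sc Step 3. Proof of \eqref{windowlead}.} For a single chain with $n$ edges, let $x_n$ and $y_n$ be the matrices obtained by summing $I_\infty$ and $I_{d,0}$, respectively, over all $\pi$. For two chains with $n$ and $n'$ edges, let $Q_{n,n'}(B)$ be the sum of $I_\infty$ over all $\pi$ with $G_\pi$ connected, the inner indices being contracted with $B$. In all these sums only graphs without bridges contribute. By \eqref{vertex},
\begin{equation}\label{sizes}
|x_n|\lesssim\delta^{n+1},\qquad|Q_{n,n'}|\lesssim\delta^{n+n'+2}.
\end{equation}
With sums over $n,n'<N_0$, we have
\[
x:=k^{(1)}_{0,0}=\sum(-1)^nx_n,\qquad k^{(1)}_{d,0}=\sum(-1)^ny_n,\qquad Q=\sum(-1)^{n+n'}Q_{n,n'}.
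\]
In particular $|x|\lesssim\delta$. We claim that
\begin{equation}\label{yn}
y_n=\sum_{s\ge1}\ \sum_{n_0+\dots+n_s=n-s}Q_{n_0,n_s}\Big(\zeta\big[\Gamma x_{n_1}\Gamma\cdots x_{n_{s-1}}\Gamma\big]\Big),
\end{equation}
where the bracket contains $s$ factors $\Gamma$.

By \eqref{Id}, $y_n$ is a sum over pairs consisting of a partition $\pi$ with $G_\pi$ bridgeless and a series class of $G_\pi$. Let the class have $s$ edges. Removing them cuts the chain into subchains with $n_0,\dots,n_s$ edges, and cuts $G_\pi$ into $s$ bridgeless components arranged in a cycle. The chain traverses each edge of this cycle exactly once, so it goes around exactly once. Hence each of the subchains $1,\dots,s-1$ makes up one component by itself, while the subchains $0$ and $s$ together make up the remaining one.

Conversely, choose a partition of each middle subchain and a partition of the two outer subchains, all with connected bridgeless graphs. Their union $\pi$ has a bridgeless graph. The $s$ joining edges form one full series class, because every other edge lies on a cycle that avoids them.

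On flows vanishing on the class, $W$ factorizes over the components, since $\theta(0)=1$. Summing over the partitions proves \eqref{yn}.

Finally, multiply \eqref{yn} by $(-1)^n$ and sum over $n<N_0$. Enlarge the range of summation to $s\le N_0$ and $n_0,\dots,n_s<N_0$. The added terms have $n\ge N_0$, so they are $O(\delta^{N_0})$ by \eqref{sizes}. We obtain
\[
k^{(1)}_{d,0}=\sum_{s=1}^{N_0}(-1)^s\,Q\big(\zeta[\Gamma(x\Gamma)^{s-1}]\big)+O(\delta^{N_0}).
\]
The term $s=1$ is $-Q(\Lambda)$, and the others are $O(\delta|Q|)$ because $|x|\lesssim\delta$. This is \eqref{windowlead}. \qed

\end{document}
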